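\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage[sort,numbers]{natbib}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sliding fronts and the snaking region of localized patterns on multi-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a one-dimensional bistable lattice, fronts are pinned over an interval of parameters surrounding the Maxwell point, and localized patterns snake across this interval. We show that this picture fails in two and more dimensions when the coupling is strong. For every analytic bistable nonlinearity, and all directions outside a set of exponentially small measure, we construct an analytic family of stationary fronts that slide freely through the lattice at the Maxwell point. For the discrete Nagumo equation it follows that, in almost every direction, propagation failure disappears completely at a finite coupling strength. At strong coupling we then prove that localized steady-states exist exactly on one side of the Maxwell point, and that their snaking region is exactly one half of the widest pinning interval. We also construct stable solutions with any number of disconnected patches at every coupling strength.
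\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A medium with two stable states can support steady patterns in which one state occupies a bounded region and the other fills the rest of space. These localized structures appear in models of vegetation, nonlinear optics, elastic buckling, and ferrofluids; see \cite{Review} for a survey. Two basic questions about them are for which parameter values they exist, and between which values their bifurcation curves turn as the patterns grow.

We take up both questions for the discrete Nagumo equation
\begin{equation}\label{LDS}
	\dot U_n = d(\Delta U)_n + f(U_n,\mu), \qquad f(u,\mu) = u(u-\mu)(1-u), \qquad n\in\Z^N,
\end{equation}
where $(\Delta U)_n = \sum_{j=1}^N (U_{n+e_j}+U_{n-e_j}-2U_n)$, $d>0$ is the coupling strength, and $\mu\in(0,1)$. The stable states $0$ and $1$ have equal energy at the {\em Maxwell point} $\mu=\frac12$, and the state $1$ is favoured when $\mu<\frac12$.

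For $N=1$ the answers are provided by fronts. A front of the Nagumo partial differential equation is stationary only at the Maxwell point, whereas on the lattice it is {\em pinned} over an interval centred there \cite{Keener}. Under hypotheses on the curve of pinned fronts, single-pulses snake across this interval \cite{BS1} and multi-pulses lie on isolas \cite{Isolas}. There is a parallel theory for partial differential equations on the line \cite{Beck}.

Much less is known for $N\geq2$. Computations show irregular snaking curves, both on lattices \cite{Taylor,Kusdiantara} and for hexagon patches in the Swift--Hohenberg equation, where the folds appear to be related to the pinning intervals of fronts with different orientations \cite{Lloyd}. Rigorous descriptions of planar snaking curves have been obtained at weak coupling \cite{BS2} and, through two folds, by computer-assisted proof for hexagon patches \cite{Xie}. Stability on lattices is studied in \cite{Ruan}. Bramburger \cite{Isolas} asked for a way to treat localized and multi-localized solutions on $\Z^2$ which does not continue them one at a time from $d=0$.

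The boundary of a large patch faces in every direction, so one is led to ask which directions are pinned. For a discontinuous piecewise linear nonlinearity all of them are, and the pinning interval jumps at rational directions \cite{Cahn}. For generic smooth nonlinearities such a jump occurs at the lattice axes \cite{Hoffman}. Near the continuum limit, the formal exponential asymptotics of Dean, Matthews, Cox and King \cite{Dean} predict that the pinning interval has zero width in irrational directions. Rigorous perturbation theory \cite{Bates} shows that fronts move when $\mu\neq\frac12$ is fixed and $d$ is large, but it cannot distinguish a thin pinning interval from a point. Absence of pinning is known for specially chosen one-dimensional equations; see \cite{HPS} and also \cite{Hesoun}. To our knowledge it has not been proved for (\ref{LDS}) in any direction or at any value of $d$.

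In this manuscript we prove it for all large $d$ and all directions outside a set of measure $\cO(\mathrm{e}^{-c_0\sqrt d})$. In these directions the stationary fronts at the Maxwell point form an analytic family, as though the equation were invariant under continuous translations. This has strong consequences for localized patterns. For $N\geq 2$ and $d$ large, we show that
\begin{quote}
	{\em localized steady-states exist if, and only if, $\mu<\frac12$, and their snaking region is $[\frac12-w_{\max},\frac12]$,}
\end{quote}
where $w_{\max}>0$ is the half-width of the widest pinning interval. Thus one side of the snaking region collapses onto the Maxwell point and the other does not. At weak coupling the Maxwell point lies in the interior of the snaking region, so a transition takes place at finite coupling. It is a counterpart for interfaces of Aubry's transition in the Frenkel--Kontorova model \cite{Aubry}.

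The construction of the fronts is a small divisor problem. Our Newton scheme uses the Lagrangian factorization of Moser \cite{Moser} and Levi and Moser \cite{Levi}, and we invert the linearization by an energy estimate in the spirit of Kozlov \cite{Kozlov} and \cite{Moser}; see \cite{Llave} for related results on lattices. Those works concern quasi-periodic solutions. A front is instead heteroclinic, so the factorized operator degenerates at infinity, and the unperturbed problem is a singular limit. We handle the first difficulty with a maximum principle in the tails, and the second with an iteration modelled on Neishtadt's averaging method \cite{Neishtadt}. The passage from fronts to patches uses comparison arguments of the kind found in \cite{Fife,Weinberger}.

The manuscript proceeds as follows. Section~\ref{sec:MainResults} states the hypotheses and the main theorem for a general nonlinearity. Section~\ref{sec:LDS} gives the consequences for (\ref{LDS}). The proofs occupy Section~\ref{sec:Proofs}, and Section~\ref{sec:Discussion} describes what remains open.

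\section{Main Results}\label{sec:MainResults}

Fix $N\geq2$ and consider the steady-state equation
\begin{equation}\label{Steady}
	d(\Delta U)_n + g(U_n) = 0, \qquad n\in\Z^N.
\end{equation}
Our first hypothesis places the nonlinearity at a Maxwell point.

\begin{hyp}\label{hyp:g}
	The function $g$ is real analytic on a neighbourhood of $[0,1]$, with $g(0)=g(1)=0$ and $g'(0),g'(1)<0$. Moreover $\int_0^1 g=0$, and $\int_0^u g<0$ for all $u\in(0,1)$.
\end{hyp}

Under Hypothesis~\ref{hyp:g} the equation $\Phi''+g(\Phi)=0$ has a solution with $\Phi'>0$, $\Phi(-\infty)=0$ and $\Phi(\infty)=1$, which we fix. For a unit vector $\nu\in\R^N$ and large $d$, the sequences $\Phi(d^{-1/2}\nu\cdot n+s)$, $s\in\R$, are approximate solutions of (\ref{Steady}). Along a lattice axis one expects only isolated values of $s$ to give rise to true solutions. We will see that the whole family survives when $\nu$ is not too well approximated by rational directions.

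\begin{hyp}\label{hyp:nu}
	The unit vector $\nu\in\R^N$ and the constants $\gamma\in(0,1)$, $\tau\geq1$ satisfy
	\[
		\max_{1\leq j\leq N}\ \mathrm{dist}\bigg(\frac{q\nu_j}{|\nu|_\infty},\Z\bigg) \geq \gamma q^{-\tau} \qquad \text{for all integers } q\geq1.
	\]
\end{hyp}

For example, the direction of $(\sqrt2,1,0,\dots,0)$ satisfies Hypothesis~\ref{hyp:nu} for some $\gamma$ and every $\tau\geq1$. When $\tau>1$, summing over $q$ shows that the directions violating the hypothesis have measure $\cO(\gamma)$. In particular, almost every direction satisfies it for some $\gamma$. We can now state our main result.

\begin{thm}\label{thm:Main}
	Assume Hypothesis~\ref{hyp:g} and fix $\tau\geq1$. There exist $c_0,C,d_*>0$ such that the following is true for every $d\geq d_*$:
	\begin{enumerate}
		\item (Sliding Fronts) Let $\nu$ satisfy Hypothesis~\ref{hyp:nu} with $\gamma\geq \mathrm{e}^{-c_0\sqrt d}$. Then there is a real analytic $\phi:\R\to(0,1)$ with $\phi'>0$, $\phi(-\infty)=0$, $\phi(\infty)=1$ and $|\phi-\Phi|\leq Cd^{-1/2}$, such that
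		\[
			U_n = \phi(d^{-1/2}\,\nu\cdot n+s)
		\]
		solves (\ref{Steady}) for every $s\in\R$.
		\item (No Localized Subsolutions) If $U:\Z^N\to[0,1)$ satisfies $d\Delta U+g(U)\geq0$ and $U_n\to0$ as $|n|\to\infty$, then $U\equiv0$.
	\end{enumerate}
\end{thm}

The implicit function theorem does not apply here. The function $\phi'$ lies in the kernel of the linearized equation for the profile, and $\mathrm{e}^{\mathrm{i}k\xi}\phi'(\xi)$ nearly does whenever $kd^{-1/2}\nu$ is close to $2\pi\Z^N$. Hypothesis~\ref{hyp:nu} controls these infinitely many near-resonances.

\section{Application to Lattice Dynamical Systems}\label{sec:LDS}

We now return to (\ref{LDS}) with $N\geq2$. The function $g=f(\cdot,\frac12)$ satisfies Hypothesis~\ref{hyp:g}, since $\int_0^ug=-\frac14u^2(1-u)^2$.

\medskip
{\bf Pinning.} A {\em front} with direction $\nu$ and speed $c$ is a solution of (\ref{LDS}) with values in $[0,1]$ which tends uniformly to $0$ as $\nu\cdot n-ct\to-\infty$ and to $1$ as $\nu\cdot n-ct\to\infty$. Fronts exist for every $\nu$ and $\mu$ \cite{MalletParet}. We say that $\nu$ is {\em pinned} at $\mu$ if there is a time-independent front with direction $\nu$, and we set
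\[
	w(\nu) := \sup\big(\{0\}\cup\{|\mu-\tfrac12| :\ \nu \text{ is pinned at } \mu\}\big).
\]
The symmetry $(U_n,\mu)\mapsto(1-U_{-n},1-\mu)$ shows that $\nu$ is pinned at $\mu$ exactly when it is pinned at $1-\mu$. The axis directions have $w>0$ for every $d>0$, as we recall in Lemma~\ref{lem:Axis}. Typical directions behave differently.

\begin{thm}\label{thm:Pinning}
	Fix $\tau>1$. There exist $c_0,d_*>0$ such that, for $d\geq d_*$, we have $w(\nu)\leq\mathrm{e}^{-c_0\sqrt d}$ for all $\nu$. If $\nu$ satisfies Hypothesis~\ref{hyp:nu} with $\gamma\geq\mathrm{e}^{-c_0\sqrt d}$, then $w(\nu)=0$, and every front with direction $\nu$ has speed
	\begin{equation}\label{Speed}
		c = \sqrt{2d}\,\big(\mu-\tfrac12\big)\big(1+\cO(d^{-1/2})\big),
	\end{equation}
	uniformly in $\nu$ and $\mu\in(0,1)$.
\end{thm}

Hence the directions with $w(\nu)>0$ have measure $\cO(\mathrm{e}^{-c_0\sqrt d})$, and for almost every $\nu$ we have $w(\nu)=0$ for all sufficiently large $d$. The error in (\ref{Speed}) is relative, so the speed of the continuum equation remains accurate arbitrarily close to the Maxwell point.

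\medskip
{\bf The Snaking Region.} A {\em localized solution} is a nonzero steady-state of (\ref{LDS}) with $U_n\to0$ as $|n|\to\infty$. By the maximum principle it takes values in $(0,1)$. We measure its plateau by
\[
	\rho(U) := \sup\{r\geq1:\ U\geq 1-1/r \text{ on } B_r(z) \text{ for some } z\in\Z^N\},
\]
where $B_r(z)$ is the set of lattice points within distance $r$ of $z$. The {\em snaking region} is the set of all limits of sequences $\mu_k$ for which there are localized solutions $U^k$ at $\mu_k$ with $\rho(U^k)\to\infty$. Define
\[
	\mu_- := \tfrac12-\sup_\nu w(\nu), \qquad \mu_+ := \sup\{\mu:\ \text{a localized solution exists at } \mu\}.
\]
The next result holds at every coupling strength. It shows that the most strongly pinned direction determines one end of the snaking region, while the least strongly pinned direction constrains the other.

\begin{thm}\label{thm:Region}
	For every $d>0$ the following is true:
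	\begin{enumerate}
		\item (Existence) Localized solutions exist for all $\mu\in(0,\mu_+)$, and
		\[
			\mu_-<\tfrac12\leq\mu_+\leq\tfrac12+\inf_\nu w(\nu).
		\]
		\item (Multi-Localized Solutions) Let $\mu\in(\mu_-,\mu_+)$, $k\geq1$, $R\geq1$ and $\eta\in(0,\frac12)$. There exists $L>R$ such that, for all sites $z_1,\dots,z_k$ at mutual distances at least $3L$, there is a localized solution with $U>1-\eta$ on each $B_R(z_i)$ and $U<\eta$ outside $\bigcup_iB_L(z_i)$. For almost every $\mu\in(\mu_-,\mu_+)$ these solutions can be chosen so that the spectrum of the linearization on $\ell^2$ lies in $(-\infty,0)$.
		\item (Snaking Region) The snaking region is $[\mu_-,\mu_+]$. Moreover, every continuous curve $(U(t),\mu(t))$, $t\geq0$, of localized solutions in $\ell^\infty\times(0,1)$ with $\rho(U(t))\to\infty$ satisfies
		\[
			\liminf_{t\to\infty}\mu(t)=\mu_-, \qquad \limsup_{t\to\infty}\mu(t)=\mu_+.
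		\]
	\end{enumerate}
\end{thm}

Combining this with Theorem~\ref{thm:Main} gives the transition described in the introduction.

\begin{thm}\label{thm:Collapse}
	There exist $c_0,d_*>0$ such that the following is true:
	\begin{enumerate}
		\item (Strong Coupling) If $d\geq d_*$, then (\ref{LDS}) has a localized solution at $\mu\in(0,1)$ if, and only if, $\mu<\frac12$. The snaking region is $[\mu_-,\frac12]$, and $0<\frac12-\mu_-\leq\mathrm{e}^{-c_0\sqrt d}$.
		\item (Weak Coupling) If $d<1/(32N)$, then $\inf_\nu w(\nu)>0$ and the Maxwell point lies in the interior of the snaking region.
	\end{enumerate}
\end{thm}

{\bf The Cubic-Quintic Lattice.} Theorem~\ref{thm:Main} also applies to the other standard model of lattice snaking \cite{Taylor,BS2},
\[
	d\Delta U-\mu U+2|U|^2U-|U|^4U=0,
\]
whose Maxwell point is $\mu=\frac34$, with upper state $u_*=\sqrt{3/2}$. If $U$ is a real or complex localized solution at some $\mu\geq\frac34$, then $|U|$ is a subsolution at $\mu=\frac34$. Evaluating at a maximum of $|U|$ which has a smaller neighbour gives $|U|<u_*$. After scaling $u_*$ to $1$, Theorem~\ref{thm:Main}(2) shows that for large $d$ there are no localized solutions with $\mu\geq\frac34$.

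\section{Proofs}\label{sec:Proofs}

In \S~\ref{subsec:Profile} we set up the equation for the profile, and in \S~\ref{subsec:Averaging} we solve it up to an exponentially small error in every direction. The small divisors are treated in \S~\ref{subsec:Divisors}, and Theorem~\ref{thm:Main} is proved in \S~\ref{subsec:Sliding}. The results of Section~\ref{sec:LDS} follow in \S~\ref{subsec:Pinning} and \S~\ref{subsec:Localized}. In \S\S~\ref{subsec:Profile}--\ref{subsec:Sliding}, the number $\eps:=d^{-1/2}$ is small, and all constants, including those in $\cO(\cdot)$, depend only on $g$, $N$ and $\tau$.

\subsection{The Profile Equation}\label{subsec:Profile}

By the symmetries of the lattice we may assume $0\leq\nu_j\leq\nu_1$ for all $j$. Put $h_j=\eps\nu_j$, so that $\eps/\sqrt N\leq h_1\leq\eps$ and $\sum_jh_j^2=\eps^2$. Define
\[
	D_ju(\xi)=\frac{u(\xi+h_j)-u(\xi)}{\eps}, \qquad D_j^-u(\xi)=\frac{u(\xi)-u(\xi-h_j)}{\eps}, \qquad \Delta_\eps=\sum_{j=1}^ND_j^-D_j.
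\]
Then $U_n=\phi(\eps\nu\cdot n+s)$ solves (\ref{Steady}) for every $s$ exactly when
\[
	E(\phi):=\Delta_\eps\phi+g(\phi)=0 \quad \text{on } \R.
\]

We have $\Delta_\eps\mathrm{e}^{\lambda\xi}=p(\lambda)\mathrm{e}^{\lambda\xi}$, where $p(\lambda)=\eps^{-2}\sum_j(2\cosh(\lambda h_j)-2)=\lambda^2+\cO(\eps^2)$ for bounded $\lambda$. Let $\kappa_\pm,\lambda_\pm>0$ be given by
\[
	p(\lambda_-)=\kappa_-^2=-g'(0), \qquad p(\lambda_+)=\kappa_+^2=-g'(1),
\]
so that $\lambda_\pm=\kappa_\pm+\cO(\eps^2)$. Define the weight $\omega(\xi)=\mathrm{e}^{-\lambda_\pm|\re\xi|}$ for $\pm\re\xi\geq0$. For functions that are holomorphic on the strip $S_\sigma=\{|\im\xi|<\sigma\}$ and real on $\R$, we write
\[
	\|u\|_{\sigma,\alpha}=\sup_{S_\sigma}\,\omega^{-\alpha}|u|, \qquad [u]_\sigma=\|u\|_{\sigma,1}+\|u'\|_{\sigma,1}+\|u''\|_{\sigma,1}.
\]
The weight changes by a bounded factor on discs of radius one. Hence Cauchy's estimate $\|u'\|_{\sigma-\delta,\alpha}\leq C\delta^{-1}\|u\|_{\sigma,\alpha}$ holds for $0<\delta<\sigma\leq1$ and $|\alpha|\leq3$.

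We first adjust $\Phi$ so that it has the exact decay rates of the lattice. Let $\Lambda=\max\kappa_\pm$, let $\alpha_0\pm\beta_0=\lambda_\pm/\kappa_\pm$, and set
\[
	\phi_0=\Phi\circ\chi, \qquad \chi(\xi)=\alpha_0\xi+\beta_0\Lambda^{-1}\log(2\cosh\Lambda\xi).
\]
Note that $\phi_0-\Phi=\cO(\eps^2)$ uniformly on $\R$.

\begin{lem}\label{lem:Initial}
	For every sufficiently small $\sigma_0\in(0,1)$, independent of $\eps$ and $\nu$, the function $\phi_0$ is holomorphic on $S_{\sigma_0}$ and satisfies there
	\[
		C^{-1}\omega\leq|\phi_0'|\leq C\omega, \qquad |\arg\phi_0'|\leq\frac{\pi}{16}, \qquad |\phi_0''|\leq C\omega, \qquad |E(\phi_0)|\leq C\eps\,\omega^{3/2}.
	\]
\end{lem}

\begin{proof}
	By the analytic stable manifold theorem, $\Phi$ is a convergent power series in $\mathrm{e}^{\mp\kappa_\pm\xi}$ near $\pm\infty$, with nonzero linear term. In particular it is holomorphic on a strip. On a fixed thin strip we have $\chi'=1+\cO(\eps^2)$ and $\chi''=\cO(\eps^2)$, and also
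	\[
		\kappa_\pm\chi(\xi)=\lambda_\pm\xi+\cO(\mathrm{e}^{-2\Lambda|\re\xi|}) \qquad \text{for } \pm\re\xi\geq-2.
	\]
	It follows that the first four derivatives of $\phi_0$ are $\cO(\omega)$ on a fixed strip, and that $\phi_0'\geq C^{-1}\omega$ on $\R$. This gives the first three claims for small $\sigma_0$.

	Taylor's theorem gives
	\[
		E(\phi_0)=(\chi'^2-1)\Phi''(\chi)+\chi''\Phi'(\chi)+\cO(\eps^2\omega)=\cO(\eps^2\omega).
	\]
	For $\re\xi\geq-1$ we can also write $\phi_0=1-A\mathrm{e}^{-\lambda_+\xi}+r$, with $A$ constant and $r,r''=\cO(\omega^2)$. Since $\Delta_\eps+g'(1)$ annihilates $\mathrm{e}^{-\lambda_+\xi}$, we get $E(\phi_0)=\cO(\omega^2)$ for $\re\xi\geq0$. The same holds for $\re\xi\leq0$. The geometric mean of the two bounds is the last claim.
\end{proof}

Fix $\sigma_0$ so small that the values of $\phi_0$ lie well inside a convex complex neighbourhood of $[0,1]$ on which $g$ is holomorphic and bounded. For $\sigma\leq\sigma_0$ we call $\phi$ {\em $\sigma$-admissible} if $[\phi-\phi_0]_\sigma\leq r_0$. Here $r_0>0$ is fixed so small that the values of $\phi$ also lie well inside this neighbourhood, and that $\psi:=\phi'$ satisfies
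\begin{equation}\label{Psi}
	C^{-1}\omega\leq|\psi|\leq C\omega, \qquad |\arg\psi|\leq\frac\pi8, \qquad |\psi'|\leq C\omega \qquad \text{on } S_\sigma.
\end{equation}
On $\R$ an admissible function increases from $0$ to $1$. To each admissible $\phi$ we associate the operator
\[
	\cD v=\sum_{j=1}^ND_j^-(a_jD_jv), \qquad a_j(\xi)=\psi(\xi)\psi(\xi+h_j).
\]

\begin{lem}\label{lem:Correction}
	Let $\phi$ be $\sigma$-admissible, write $E=E(\phi)$, and assume $e:=\|E\|_{\sigma,3/2}<\infty$. Then
	\begin{equation}\label{Solvability}
		\int_\R\psi E\,\mathrm{d}\xi=0.
	\end{equation}
	If $\|v\|_{\sigma,0}$ is sufficiently small and $0<\delta<\sigma$, then $[\psi v]_{\sigma-\delta}\leq C\delta^{-2}\|v\|_{\sigma,0}$ and
	\begin{equation}\label{NewError}
		\|E(\phi+\psi v)\|_{\sigma-\delta,3/2}\leq\|E+\psi^{-1}\cD v\|_{\sigma-\delta,3/2}+C\big(\delta^{-1}e+\|v\|_{\sigma,0}\big)\|v\|_{\sigma,0}.
	\end{equation}
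\end{lem}

\begin{proof}
	Summation by parts gives $\int\psi\Delta_\eps\phi=-\sum_j\int(D_j\phi)'D_j\phi=0$, and $\int\psi\,g(\phi)=\int_0^1g=0$. This proves (\ref{Solvability}). Next, since $E'=\Delta_\eps\psi+g'(\phi)\psi$, we have
	\begin{equation}\label{Factor}
		\psi^{-1}\cD v=\eps^{-2}\sum_{j,\pm}\psi(\xi\pm h_j)\big(v(\xi\pm h_j)-v(\xi)\big)=\big(\Delta_\eps+g'(\phi)\big)(\psi v)-E'v.
	\end{equation}
	Therefore $E(\phi+\psi v)=E+\psi^{-1}\cD v+E'v+\cO(\omega^2|v|^2)$. Both bounds now follow from Cauchy's estimate.
\end{proof}

\subsection{Exponentially Accurate Fronts}\label{subsec:Averaging}

In this subsection the direction $\nu$ is arbitrary. We use the continuum limit of $\cD$ as an approximate inverse.

\begin{lem}\label{lem:Approx}
	In the setting of Lemma~\ref{lem:Correction} there exists $v$ with $\|v\|_{\sigma,0}\leq Ce$ such that
	\[
		\|E+\psi^{-1}\cD v\|_{\sigma-\delta,3/2}\leq C\eps\delta^{-1}e \qquad \text{for all } 0<\delta<\sigma.
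	\]
\end{lem}

\begin{proof}
	Define $v$ by $v(0)=0$ and $v'(\xi)=-\psi(\xi)^{-2}\int_{-\infty}^\xi\psi E$, where we integrate along a horizontal line. By (\ref{Solvability}) and Cauchy's theorem the integral also equals $-\int_\xi^\infty\psi E$, so it is $\cO(e\,\omega^{5/2})$ on all of $S_\sigma$. Hence $v'=\cO(e\,\omega^{1/2})$ and $v=\cO(e)$. By construction,
	\[
		\psi v''+2\psi'v'=-E,
	\]
	which gives $v''=\cO(e\,\omega^{1/2})$ on $S_\sigma$. On $S_{\sigma-\delta}$ we then have $v'''=\cO(\delta^{-1}e\,\omega^{1/2})$ and $\psi''=\cO(\delta^{-1}\omega)$. The shifts $h_j$ are real, so they preserve this strip. Taylor expansion of the middle expression in (\ref{Factor}) gives
	\[
		\psi^{-1}\cD v=\psi v''+2\psi'v'+\cO(\eps\delta^{-1}e\,\omega^{3/2}). \qedhere
	\]
\end{proof}

\begin{prop}\label{prop:Approx}
	There exists $c_1>0$ such that, for all small $\eps$ and all $\nu$, there is a function $\phi_1$ with
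	\[
		[\phi_1-\phi_0]_{\sigma_0/2}\leq C\eps, \qquad \|E(\phi_1)\|_{\sigma_0/2,\,3/2}\leq\mathrm{e}^{-c_1/\eps}.
	\]
\end{prop}

\begin{proof}
	Starting from $\phi_0$, we repeatedly apply the correction of Lemma~\ref{lem:Approx}, giving up a width $\delta_k$ of the strip at step $k\geq0$. Let $e_k$ be the error before step $k$, so that $e_0\leq C\eps$. As long as the iterates are admissible and $e_k\leq e_0$, the bound (\ref{NewError}) gives
	\[
		e_{k+1}\leq C_1\eps\delta_k^{-1}e_k,
	\]
	and step $k$ changes the iterate by at most $C\delta_k^{-2}e_k$ in the norm $[\,\cdot\,]$.

	Take $\delta_0=\delta_1=\sigma_0/8$, which gives $e_2\leq C\eps^3$. Then take $\lfloor\sigma_0/(8C_1\eps)\rfloor$ further steps with $\delta_k=2C_1\eps$, each of which at least halves the error. The total loss of width is at most $\sigma_0/2$. The total change is at most $C\sum_k\delta_k^{-2}e_k\leq C\eps$, so by induction all iterates are admissible. The last iterate is $\phi_1$.
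\end{proof}

\subsection{The Small Divisor Problem}\label{subsec:Divisors}

We now invert $\cD$ exactly. It is essential that the solution be bounded, since this is what preserves (\ref{Psi}) in the tails.

\begin{prop}\label{prop:Inverse}
	Assume Hypothesis~\ref{hyp:nu} and put $b=2\tau+3$. In the setting of Lemma~\ref{lem:Correction}, let $\delta\in(0,\sigma/4)$ satisfy $e\leq\delta$. Then there exists $v$ with
	\[
		\cD v=-\psi E \quad \text{on } S_{\sigma-3\delta}, \qquad \|v\|_{\sigma-3\delta,0}\leq C\gamma^{-2}\delta^{-b}e.
	\]
\end{prop}

\begin{proof}
	We use the periodization $\Pi u(\xi)=\sum_{m\in\Z}u(\xi+mh_1)$, which commutes with $D_j$ and $D_j^-$, and the entire function
	\[
		\theta(\xi)=\pi^{-1/2}\int_0^{h_1}\mathrm{e}^{-(\xi+t)^2}\,\mathrm{d}t.
	\]
	It satisfies $\Pi\theta=1$, and $|\theta(\xi)|\leq C\eps\,\mathrm{e}^{-(\re\xi)^2/2}$ on $S_1$. For each integer $q\neq0$, Hypothesis~\ref{hyp:nu} provides an index $j(q)=j(-q)\geq2$ with
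	\begin{equation}\label{Divisor}
		\big|1-\mathrm{e}^{2\pi\mathrm{i}q\nu_{j(q)}/\nu_1}\big|\geq\gamma|q|^{-\tau}.
	\end{equation}
	Recall also that an $h_1$-periodic holomorphic function bounded by $B$ on $S_\sigma$ has $q$th Fourier coefficient at most $B\mathrm{e}^{-2\pi|q|\sigma/h_1}$, and that $\sum_q|q|^\tau\mathrm{e}^{-2\pi|q|\delta/h_1}\leq C\delta^{-\tau-1}$.

	\medskip
	{\em Step 1: the right-hand side is a divergence.} Put $M_0=\gamma^{-1}\delta^{-\tau-1}e$. We claim that
	\begin{equation}\label{Divergence}
		\psi E=\sum_{j=1}^ND_j^-G_j, \qquad \|G_j\|_{\sigma-\delta,5/2}\leq CM_0.
	\end{equation}
	The function $\Pi(\psi E)=\sum_qH_q\mathrm{e}^{2\pi\mathrm{i}q\xi/h_1}$ is bounded by $Ce/\eps$ on $S_\sigma$, and $H_0=0$ by (\ref{Solvability}). For $j\geq2$ let
	\[
		P_j(\xi)=\sum_{q:\,j(q)=j}\frac{\eps H_q}{1-\mathrm{e}^{-2\pi\mathrm{i}q\nu_j/\nu_1}}\,\mathrm{e}^{2\pi\mathrm{i}q\xi/h_1}, \qquad G_j=\theta P_j.
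	\]
	Then $|P_j|\leq CM_0$ on $S_{\sigma-\delta}$, $\Pi G_j=P_j$, and $\sum_{j\geq2}D_j^-P_j=\Pi(\psi E)$. Thus the remainder $H=\psi E-\sum_{j\geq2}D_j^-G_j$ satisfies $\Pi H=0$ and $|H|\leq CM_0\,\omega^{5/2}$. Define
	\[
		G_1(\xi)=\eps\sum_{m\leq0}H(\xi+mh_1)=-\eps\sum_{m\geq1}H(\xi+mh_1).
	\]
	Then $D_1^-G_1=H$. Using the first sum for $\re\xi\leq0$ and the second for $\re\xi\geq0$ gives (\ref{Divergence}).

	\medskip
	{\em Step 2: an energy estimate on horizontal lines.} For $\eta>0$ we solve the regularized equation
	\begin{equation}\label{Regularized}
		-\cD v+\eta\psi^2v=\psi E.
	\end{equation}
	Let $X$ be the complex space $L^2(\R,\omega^2\mathrm{d}x)$, on which each $D_j$ is bounded. For $\zeta\in S_{\sigma-\delta}$ we seek $v_\zeta\in X$ such that, for all $u\in X$,
	\begin{equation}\label{Weak}
		\int_\R\bigg(\sum_ja_j(x+\zeta)D_jv_\zeta\,\overline{D_ju}+\eta\,\psi(x+\zeta)^2v_\zeta\bar u\bigg)\mathrm{d}x=-\int_\R\sum_jG_j(x+\zeta)\overline{D_ju}\,\mathrm{d}x.
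	\end{equation}
	By (\ref{Psi}), the functions $a_j$ and $\psi^2$ have modulus comparable to $\omega^2$ and argument in $[-\pi/4,\pi/4]$. The Lax--Milgram theorem therefore gives a unique $v_\zeta$. It depends holomorphically on $\zeta$, because the form and the right-hand side do.

	Uniqueness implies $v_{\zeta+t}=v_\zeta(\cdot+t)$ for real $t$. Hence $\partial_xv_\zeta=\partial_\zeta v_\zeta$, and $\zeta\mapsto v_\zeta$ is holomorphic with values in $H^1_{\mathrm{loc}}$. It follows that $v(\zeta):=v_\zeta(0)$ is holomorphic on $S_{\sigma-\delta}$, with $v(x+\zeta)=v_\zeta(x)$. This function solves (\ref{Regularized}) and is real on $\R$.

	Taking $\zeta$ purely imaginary and $u=v_\zeta$ in (\ref{Weak}) gives $\sum_j\|D_jv_\zeta\|_X\leq CM_0$, uniformly in $\eta$. The mean value inequality on discs of radius $\delta$ then yields
	\begin{equation}\label{Gradient}
		|D_jv|\leq CM_1\omega^{-1} \quad \text{on } S_{\sigma-2\delta}, \qquad M_1:=\delta^{-1/2}M_0.
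	\end{equation}
	Taking $\zeta=0$ and $u=1$ shows that $\int_\R\psi^2v=0$.

	\medskip
	{\em Step 3: recovering $v$ from its differences.} Summing (\ref{Gradient}) with $j=1$ along an arithmetic progression gives
	\[
		|v(\xi)-v(\xi+mh_1)|\leq CM_1\big(\omega(\xi)^{-1}+\omega(\xi+mh_1)^{-1}\big), \qquad m\in\Z.
	\]
	Let $Q=\Pi(\theta v)$. Since $\Pi\theta=1$, we have
	\[
		|v(\xi)-Q(\xi)|=\bigg|\sum_m\theta(\xi+mh_1)\big(v(\xi)-v(\xi+mh_1)\big)\bigg|\leq CM_1\omega(\xi)^{-1}.
	\]
	Together with (\ref{Gradient}), this gives $|Q(\xi+h_j)-Q(\xi)|\leq CM_1$ for $|\re\xi|\leq1$, and hence on all of $S_{\sigma-2\delta}$ by periodicity. By (\ref{Divisor}), the function $Q$ differs from its mean by at most $CM_2$ on $S_{\sigma-3\delta}$, where
	\[
		M_2:=\gamma^{-1}\delta^{-\tau-1}M_1\leq\gamma^{-2}\delta^{-b}e.
	\]
	Since $\int_\R\psi^2v=0$, the mean of $Q$ is also $\cO(M_2)$. Therefore $|v|\leq CM_2\,\omega^{-1}$ on $S_{\sigma-3\delta}$, uniformly in $\eta$. By Montel's theorem we may let $\eta\to0$ along a sequence. We obtain a solution of $\cD v=-\psi E$ with the same bound.

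	\medskip
	{\em Step 4: the tails.} The function $u=\psi v$ is bounded by $CM_2$, and it remains to improve this to $CM_2\,\omega$. We treat $\re\xi\geq0$; the other side is identical. By (\ref{Factor}),
	\[
		\big(p(\lambda_+)-\Delta_\eps\big)u=F:=E+\big(g'(\phi)-g'(1)-E'/\psi\big)u.
	\]
	Since $|\phi-1|\leq C\omega$ and $e\leq\delta$, we have
	\begin{equation}\label{Forcing}
		|F|\leq e\,\omega^{3/2}+C\omega^{1/2}|u|.
	\end{equation}
	The operator $p(\lambda_+)-\Delta_\eps$ has real constant coefficients and obeys a maximum principle. Suppose that $Z$ is real and bounded on $[-\eps,\infty)$, that $Z\geq0$ on $[-\eps,0]$, and that $(p(\lambda_+)-\Delta_\eps)Z\geq0$ on $(0,\infty)$. Then $(2N+\eps^2p(\lambda_+))Z(x)\geq2N\inf Z$ for $x>0$, which rules out $\inf Z<0$.

	We apply this on each horizontal line to compare $\pm\re u$ and $\pm\im u$ with barriers, noting that
	\[
		\big(p(\lambda_+)-\Delta_\eps\big)\mathrm{e}^{-\alpha\lambda_+x}=\big((1-\alpha^2)\kappa_+^2+\cO(\eps^2)\big)\mathrm{e}^{-\alpha\lambda_+x}.
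	\]
	First, (\ref{Forcing}) gives $|F|\leq CM_2\,\omega^{2/5}$, so the barrier with $\alpha=2/5$ gives $|u|\leq CM_2\,\omega^{2/5}$. Repeating the argument with $\alpha=4/5$ gives $|u|\leq CM_2\,\omega^{4/5}$, and hence $|F|\leq CM_2\,\omega^{6/5}$. Finally, the barrier $2\mathrm{e}^{-\lambda_+x}-\mathrm{e}^{-6\lambda_+x/5}$ gives $|u|\leq CM_2\,\omega$. This completes the proof.
\end{proof}

\subsection{Sliding Fronts}\label{subsec:Sliding}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
	(1) Take $c_0=c_1/5$. Start from the function $\phi_1$ of Proposition~\ref{prop:Approx}, and set
	\[
		\sigma_1=\sigma_0/2, \qquad \delta_k=2^{-k}\sigma_0/16, \qquad \sigma_{k+1}=\sigma_k-4\delta_k>\sigma_0/4.
	\]
	Suppose that $\phi_k$ is $\sigma_k$-admissible and that $e_k:=\|E(\phi_k)\|_{\sigma_k,3/2}\leq\delta_k$. Let $v_k$ be given by Proposition~\ref{prop:Inverse}, and put $\phi_{k+1}=\phi_k+\phi_k'v_k$. Lemma~\ref{lem:Correction}, applied on $S_{\sigma_k-3\delta_k}$, gives
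	\[
		e_{k+1}\leq C_2\gamma^{-4}4^{bk}e_k^2, \qquad [\phi_{k+1}-\phi_k]_{\sigma_{k+1}}\leq C\gamma^{-2}2^{(b+2)k}e_k.
	\]
	In terms of $x_k=C_2\gamma^{-4}4^{b(k+1)}e_k$, we obtain $x_{k+1}\leq x_k^2$, while $e_k/\delta_k$, the norm of $v_k$, and $[\phi_{k+1}-\phi_k]_{\sigma_{k+1}}$ are all $\cO(x_k)$. Since $\gamma\geq\mathrm{e}^{-c_0/\eps}$, we have $x_1\leq C\mathrm{e}^{-c_0/\eps}$. For small $\eps$ the conditions required at each step therefore hold by induction, and $\phi_k$ converges to a function $\phi$ with
	\begin{equation}\label{Close}
		E(\phi)=0, \qquad [\phi-\phi_0]_{\sigma_0/4}\leq C\eps.
	\end{equation}
	This function is admissible, so it has all the stated properties.

	(2) Increase $d_*$ so that (1) applies to the direction of $(\sqrt2,1,0,\dots,0)$, and write $V^s_n=\phi(\eps\nu\cdot n+s)$. Suppose $U\not\equiv0$. Choose $\delta\in(0,\max U)$ such that $g$ is strictly decreasing on $[0,\delta]$. The set $K=\{n:U_n>\delta\}$ is finite and nonempty. Since $\phi$ increases continuously from $0$ to $1$, there is an $s$ such that $V^s\geq U$ on $K$, with equality at some site.

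	We claim that $V^s\geq U$ everywhere. Otherwise $U-V^s$ attains a positive maximum at some $n\notin K$. There $0<V^s_n<U_n\leq\delta$, and so
	\[
		0\leq d\Delta(U-V^s)_n+g(U_n)-g(V^s_n)<0,
	\]
	which is absurd. Now, at any site where $U=V^s$ we have $\Delta(U-V^s)\geq0$, so $U=V^s$ at all neighbouring sites. Hence $U\equiv V^s$, contradicting the decay of $U$.
\end{proof}

\subsection{Pinning}\label{subsec:Pinning}

From now on $g=f(\cdot,\frac12)$, so that
\begin{equation}\label{Cubic}
	f(u,\mu)=g(u)-\big(\mu-\tfrac12\big)u(1-u), \qquad \Phi'=\Phi(1-\Phi)/\sqrt2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Pinning}]
	Let $\phi$ be either the function $\phi_1$ of Proposition~\ref{prop:Approx} or, when it is available, the exact profile in (\ref{Close}). In both cases $\phi-\phi_0$ and its derivative are $\cO(\eps\omega)$. By (\ref{Cubic}), $\phi(1-\phi)/\phi'=\sqrt2+\cO(\eps)$ uniformly on $\R$. Let $c_-$ and $c_+$ be the infimum and supremum over $\R$ of
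	\[
		\frac{(\mu-\frac12)\phi(1-\phi)-E(\phi)}{\eps\phi'}.
	\]
	Then $\phi(\eps(\nu\cdot n-c_-t)+s)$ is a supersolution of (\ref{LDS}) for every $s$. As in \cite{Fife}, so is
	\[
		\phi\big(\eps(\nu\cdot n-c_-t)+s-K\mathrm{e}^{-\beta t}\big)+\eta\,\mathrm{e}^{-\beta t}, \qquad t\geq0,
	\]
	for small $\eta,\beta>0$ and large $K$. Indeed, the two modifications add
	\[
		\beta\mathrm{e}^{-\beta t}(K\phi'-\eta)-\big(f(\phi+\eta\,\mathrm{e}^{-\beta t},\mu)-f(\phi,\mu)\big)
	\]
	to $\dot U-d\Delta U-f(U,\mu)$. Where $\phi$ is near $0$ or $1$ this is nonnegative because $f_u\leq-\beta$. Elsewhere it is nonnegative for large $K$, because $\phi'$ is bounded below.

	Any front with direction $\nu$ lies below this supersolution at $t=0$ if $s$ is large. By the comparison principle its speed satisfies $c\geq c_-$. The corresponding subsolution gives $c\leq c_+$. When $E(\phi)=0$ this is (\ref{Speed}), and $c=0$ forces $\mu=\frac12$. For arbitrary $\nu$ we have $|E(\phi_1)|\leq C\mathrm{e}^{-c_1/\eps}\phi_1'$, so $c=0$ forces $|\mu-\frac12|\leq C\mathrm{e}^{-c_1/\eps}\leq\mathrm{e}^{-c_0/\eps}$.
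\end{proof}

To show that the snaking region is not a single point we need one pinned direction. This is a consequence of classical results, and we include the argument for completeness. We use Ushiki's theorem \cite{Ushiki}: if a diffeomorphism of $\R^2$ extends to a biholomorphism of $\mathbb{C}^2$, then no branch of the unstable manifold of a saddle coincides with a branch of the stable manifold of a saddle.

\begin{lem}\label{lem:Axis}
	For every $d>0$ we have $w(e_1)>0$.
\end{lem}

\begin{proof}
	Steady-states that depend only on $n_1$ are orbits of the polynomial automorphism
	\[
		(u,v)\mapsto\big(v,\,2v-u-d^{-1}f(v,\mu)\big),
	\]
	which has saddles at $(0,0)$ and $(1,1)$. At $\mu=\frac12$, the energy
	\[
		\sum_{m\in\Z}\Big(\frac d2(U_{m+1}-U_m)^2+\frac14U_m^2(1-U_m)^2\Big)
	\]
	has minimizers among sequences connecting $0$ to $1$, and all minimizers are increasing \cite{Aubry,Bangert}. Let $\mathcal W\cong(0,\infty)$ be the branch of the unstable manifold of $(0,0)$ that enters the positive quadrant. Let $\mathcal T\subset\mathcal W$ be the nonempty set of points whose orbits are minimizers. It is closed in $\mathcal W$, by monotonicity and Fatou's lemma.

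	Suppose that $w(e_1)=0$. The linearization about a minimizer is self-adjoint, nonpositive and Fredholm on $\ell^2(\Z)$, so its kernel is trivial or spanned by a positive sequence. As $f_\mu<0$ on $(0,1)$, the derivative of the steady-state equation with respect to $(U,\mu)$ is onto. The nearby solutions thus form a smooth curve of fronts. By assumption $\mu=\frac12$ along this curve, so the energy is constant on it and it consists of minimizers. Hence $\mathcal T$ is open, and $\mathcal T=\mathcal W$. By the symmetry $U_m\mapsto1-U_{-m}$, the minimizers also fill a branch of the stable manifold of $(1,1)$. This contradicts Ushiki's theorem.
\end{proof}

In particular, $\mu_-<\frac12$, and $\mu_-$ is the infimum of the parameters at which some direction is pinned.

\subsection{Localized Solutions}\label{subsec:Localized}

Here $d>0$ is arbitrary. Write $\cF(U,\mu)=d\Delta U+f(U,\mu)$. A subsolution is a sequence with values in $[0,1]$ and $\cF\geq0$, and a supersolution is one with $\cF\leq0$. By (\ref{Cubic}), subsolutions remain subsolutions when $\mu$ decreases, and supersolutions remain supersolutions when $\mu$ increases. We use three elementary facts.
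\begin{enumerate}
	\item[(F1)] Suprema of subsolutions are subsolutions, and infima of supersolutions are supersolutions. Above each subsolution there is a least supersolution, and it is a steady-state. This follows by iterating the order-preserving map $U\mapsto U+t\cF(U,\mu)$, with $t>0$ small.
	\item[(F2)] If $\mu<\mu'$ and $\eta>0$ is sufficiently small, then $f(u,\mu)>f(u+\eta,\mu')$ for all $u\in[0,1-\eta]$. Near $u=0$ and $u=1$ this holds because $f_u<0$, and elsewhere it follows from (\ref{Cubic}).
	\item[(F3)] Let $a>0$. If $Z\geq0$ on a sufficiently large cube and its neighbours, and $d\Delta Z+aZ\leq0$ on the cube, then $Z=0$ on the cube. To see this, pair the inequality with the positive principal Dirichlet eigenvector, whose eigenvalue tends to zero as the cube grows.
\end{enumerate}

A {\em seed} at $\mu$ is a nonzero, finitely supported $W:\Z^N\to[0,1)$ with $\cF(W,\mu)>0$ on its support. A seed is a subsolution, it satisfies $\max W>\mu$, and any steady-state $U\geq W$ satisfies $U>W$ on the support of $W$.

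\begin{lem}\label{lem:Seeds}
	We have $\mu_+\geq\frac12$, and seeds exist at every $\mu\in(0,\mu_+)$. If a seed exists at $\mu$, then so does a localized solution.
\end{lem}

\begin{proof}
	Suppose $U$ is a nonzero subsolution at $\mu'$ which tends to zero at infinity. By (F2), for each $\mu<\mu'$ the sequence $(U-\eta)_+$ is a seed at $\mu$ when $\eta$ is small. This gives seeds for $\mu<\mu_+$. For $\mu'<\frac12$ we obtain such a $U$ by minimizing the energy
	\[
		\frac d2\sum_{n,j}(U_{n+e_j}-U_n)^2-\sum_n\int_0^{U_n}f(u,\mu')\,\mathrm{d}u
	\]
	over sequences supported in a large cube. The minimizer is nonzero because $\int_0^1f(u,\mu')\,\mathrm{d}u>0$. Thus seeds exist for all $\mu<\frac12$, and it remains only to prove the last statement.

	Let $W$ be a seed at $\mu$. Consider the reflections $r$ of $\Z^N$ in the hyperplanes $\{x_i=k/2\}$ and $\{x_i\pm x_j=k\}$, where $k\in\Z$ and $i\neq j$. Let $\mathcal C_L$ be the set of $U:\Z^N\to[0,1]$ that vanish outside $B_L(0)$ and satisfy
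	\begin{equation}\label{Reflection}
		U_n\geq U_{rn} \quad \text{whenever } |n|\leq|rn|.
	\end{equation}
	This set is compact and convex. It is invariant under the flow of (\ref{LDS}) on $B_L(0)$ with zero exterior values, by the maximum principle applied to $U_n-U_{rn}$ on the side of the mirror containing the origin.

	The basin of attraction of $0$ is open in $\mathcal C_L$. For large $L$ it misses the nonempty, relatively open set on which $U>W$ on the support of $W$. The relative boundary of the basin is therefore nonempty, compact and forward invariant. As the flow is a gradient flow, this boundary contains an equilibrium $U^L\neq0$. We have $U^L_0=\max U^L\geq\mu$, and $U^L\leq W$ at some site in the support of $W$. Along a subsequence $L\to\infty$, we obtain a steady-state $U\not\equiv0,1$ on $\Z^N$ satisfying (\ref{Reflection}).

	By (\ref{Reflection}), $U$ is invariant under signed permutations and nonincreasing in each $|n_i|$. Moreover, for $j\neq1$ and large $k$,
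	\[
		U_{n+ke_1}\geq U_{n+(k+1)e_1\pm e_j}.
	\]
	Hence $u_\infty=\lim_{k\to\infty}U_{n+ke_1}$ is independent of $n$. It follows that $u_\infty=\inf U<1$, that $U_n\to u_\infty$ as $|n|\to\infty$, and that $u_\infty\in\{0,\mu\}$.

	Suppose $u_\infty=\mu$. Then some $U^L$ is close to $\mu$ on and around a large cube in $\{n_1\geq1\}$. Since $f_u(\mu,\mu)>0$, (F3) shows that $Z_n=U^L_n-U^L_{n+e_1}\geq0$ vanishes on this cube. If $Z_n=0$ with $n_1\geq1$ and $n+e_1\in B_L(0)$, then $(\Delta Z)_n=0$, and so $Z_{n+e_1}=0$. Thus $U^L$ is constant along a ray that leaves $B_L(0)$, which is impossible. Therefore $u_\infty=0$.
\end{proof}

\begin{lem}\label{lem:HalfSpace}
	Let $W$ be a seed at $\mu$, and let $Y\not\equiv1$ be a supersolution at $\mu$. If $Y\geq W(\cdot-z)$ for all $z\in\Z^N$ with $\nu\cdot z>0$, then $\nu$ is pinned at $\mu$.
\end{lem}

\begin{proof}
	Let $V\leq Y$ be the least supersolution above all of these translates of $W$. It is a steady-state by (F1). If $\nu\cdot y\geq0$, then $V(\cdot+y)$ also lies above these translates, so $V(\cdot+y)\geq V$. Hence $V_n$ is a nondecreasing function of $\nu\cdot n$, and its limits at $\pm\infty$ are zeros of $f(\cdot,\mu)$. The upper limit is at least $\max W>\mu$, so it equals $1$. The lower limit is less than $1$.

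	If the lower limit were $\mu$, then (F3) would show that $V-\mu\geq0$ vanishes on a distant cube. The strong maximum principle would then give $V\equiv\mu$, which is false. Thus $V$ is a front.
\end{proof}

We also need a supersolution that encloses a patch. Given a time-independent front $V$ with direction $\nu$ at $\mu'$, and a site $z$, define
\begin{equation}\label{Polygon}
	Y^z_n=\min_AV_{An+z},
\end{equation}
where $A$ ranges over the signed permutation matrices. This is a supersolution at $\mu'$ with values in $(0,1)$. It tends to $0$ as $|n|\to\infty$, because $\min_A\nu\cdot An\leq-|\nu|_\infty|n|_\infty$. It tends to $1$ pointwise as $\nu\cdot z\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:Region}]
	(1) By Lemmas~\ref{lem:Axis} and \ref{lem:Seeds}, only the upper bound on $\mu_+$ remains. Let $\frac12<\mu<\mu_+$, and take seeds $W$ at $\mu$ and $W'$ at $1-\mu$. Then $1-W'$ is a supersolution at $\mu$. For any $\nu$ and large $L$, the supersolution
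	\[
		Y=\inf_{\nu\cdot z<-L}\big(1-W'(\cdot-z)\big)
	\]
	satisfies the assumptions of Lemma~\ref{lem:HalfSpace}. Hence $w(\nu)\geq\mu-\frac12$.

	(2) Let $I\subset(\mu_-,\mu_+)$ be a compact interval with rational endpoints. Take a seed $W$ at $\max I$ and a time-independent front $V$ at some $\mu'<\min I$. For $\mu\in I$, a steady-state with values in $[\max W,1]$ is identically $1$, as one sees by approaching its infimum. By compactness there is therefore an $R'$ such that, for $\mu\in I$, every steady-state between
	\[
		\underline U=\max_{|y|\leq R'}W(\cdot-y)
	\]
	and $1$ exceeds $1-\eta$ on $B_R(0)$. Choose $z$ such that $Y=Y^z\geq\underline U$, and set $\overline U=\sum_{i=1}^kY(\cdot-z_i)$.

	At a given site, let $y_1$ be the largest term of this sum and $y_2$ the sum of the others. Then $y_2\to0$ uniformly as $L\to\infty$, while $y_1\leq\max Y<1$. Since $f(0,\mu')=0$, for $\mu\in I$ and large $L$ we have
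	\[
		\cF(\overline U,\mu)\leq C_k\,y_1y_2-(\mu-\mu')\overline U(1-\overline U)\leq0.
	\]
	For large $L$ we also have $\overline U<\eta$ outside $\bigcup_iB_L(z_i)$. The least supersolution $U(\mu)$ above $\max_i\underline U(\cdot-z_i)$ is then a steady-state below $\overline U$ with the required shape.

	We turn to stability. The sequence $U(\mu)$ is nonincreasing in $\mu$, and it decays exponentially by the maximum principle. Hence $\sum_nU_n(\mu)$ is finite and monotone, and so it is differentiable at almost every $\mu\in I$. Fix such a $\mu$ in the interior of $I$, and write $U=U(\mu)$. Then $Z=U-U(\mu+t)\geq0$ has $\ell^1$ norm $\cO(t)$ as $t\to0^+$.

	The operator $d\Delta+f_u(U,\mu)$ has essential spectrum in $(-\infty,-\mu]$. If the top $\lambda$ of its spectrum were nonnegative, it would be an eigenvalue with a positive eigenvector $P$. Subtracting the equations at $\mu$ and $\mu+t$ and pairing with $P$ would give
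	\[
		0=\lambda\langle Z,P\rangle+t\langle U(1-U),P\rangle+\cO(t^2),
	\]
	which is false for small $t>0$. So $\lambda<0$. It suffices to consider countably many choices of $I,k,R,\eta$ and $z_i$, so a single null set of parameters is excluded.

	(3) The snaking region is closed, it contains $(\mu_-,\mu_+)$ by (2), and it lies in $[0,\mu_+]$. Suppose it contained a point below $\mu_-$. Then there would be a $\mu\in(0,\mu_-)$ and localized solutions $U^k$, all supersolutions at $\mu$, with $\rho(U^k)\to\infty$. Let $W$ be a seed at $\mu$. For a localized solution $U$ define the finite set
	\[
		\mathcal S(U)=\{z\in\Z^N:\ W(\cdot-z)\leq U\}.
	\]
	The sets $\mathcal S(U^k)$ contain balls $B_{R_k}(x_k)$ with $R_k\to\infty$. Let $z_k$ be a site outside $\mathcal S(U^k)$ nearest to $x_k$. Along a subsequence, $(x_k-z_k)/|x_k-z_k|\to\nu$ and $U^k(\cdot+z_k)\to Y$ pointwise. If $\nu\cdot z>0$, then for large $k$ the site $z_k+z$ is nearer to $x_k$ than $z_k$ is, and so $Y\geq W(\cdot-z)$. Also $Y\not\equiv1$, because $z_k\notin\mathcal S(U^k)$. By Lemma~\ref{lem:HalfSpace}, $\nu$ is pinned at $\mu<\mu_-$, a contradiction.

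	Now let $(U(t),\mu(t))$ be a curve as in the statement. All limit points of $\mu(t)$ lie in $[\mu_-,\mu_+]$. Suppose that $\mu(t)\leq\mu''<\mu_+$ for $t\geq t_0$, and define $\mathcal S$ using a seed at $\mu''$. The solution $U(t)$ cannot touch a translate of the seed from above, so for each $z$ the condition $z\in\mathcal S(U(t))$ is both open and closed in $t\geq t_0$. Thus the finite set $\mathcal S(U(t))$ is constant, which contradicts $\rho(U(t))\to\infty$.

	Suppose instead that $\mu(t)\geq\mu''>\mu_-$ for $t\geq t_0$. Take a time-independent front $V$ at some $\mu'<\mu''$, and let $\eta<\frac12$ be given by (F2) for this pair. Choose $z$ so that $U(t_0)<Y^z+\eta$ at every site. This condition is open in $t$, because $U(t)$ is localized. It is also closed. Indeed, if $U(t)\leq Y^z+\eta$ with equality at a site $n$, then
	\[
		0=\cF(U(t),\mu(t))_n\leq d(\Delta Y^z)_n+f(Y^z_n+\eta,\mu'')<\cF(Y^z,\mu')_n\leq0.
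	\]
	Hence $U(t)<Y^z+\eta$ for all $t\geq t_0$, and $\rho(U(t))$ is bounded. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Collapse}]
	(1) A localized solution at $\mu\geq\frac12$ is a subsolution at $\mu=\frac12$ with values in $(0,1)$, which Theorem~\ref{thm:Main}(2) excludes. Thus $\mu_+=\frac12$, and the remaining claims follow from Theorems~\ref{thm:Pinning} and \ref{thm:Region}.

	(2) The sequence equal to $(1+\mu)/2$ at the origin and to zero elsewhere is a seed when $(1-\mu)^2>8Nd$. By Lemma~\ref{lem:Seeds}, $\mu_+\geq1-\sqrt{8Nd}>\frac12$. Both claims now follow from Theorem~\ref{thm:Region}.
\end{proof}

\section{Discussion}\label{sec:Discussion}

We have shown that a strongly coupled bistable lattice in two or more dimensions does not pin fronts in most directions. A single such direction is enough to exclude every localized pattern at and beyond the Maxwell point, since its sliding fronts can be moved until they touch the pattern. On the other side of the Maxwell point, the pinned directions enclose patches of any size. This accounts for the one-sided snaking region in Theorem~\ref{thm:Collapse}, which has no analogue on the chain.

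Several questions about the transition remain. Our constant $d_*$ is not explicit, and we have not shown that a single critical coupling separates the regimes $\mu_+>\frac12$ and $\mu_+=\frac12$. We also do not know whether $\mu_+=\frac12+\inf_\nu w(\nu)$ for every $d$. Finally, Theorem~\ref{thm:Pinning} establishes the behaviour predicted in \cite{Dean} only for Diophantine directions. We expect some such restriction to be necessary, because a front very close to a pinned rational direction consists of widely spaced steps which may themselves be pinned.

Theorem~\ref{thm:Region} identifies the limits between which any curve of growing patches must oscillate, but we have not constructed such curves or described their individual folds. Likewise, it gives the existence and stability of multi-localized solutions without addressing whether they lie on isolas, as conjectured in \cite{Isolas}.

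It is natural to ask whether the hexagon patches of \cite{Lloyd} behave in the same way, with the hexagonal pattern playing the role of the lattice. Our results suggest that, when pinning is weak, the folds on one side of their snaking curve approach the Maxwell point while those on the other side do not. The Swift--Hohenberg equation has no comparison principle and its hexagons can deform, so a proof would need further ideas.

\end{document}
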